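\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\co}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\alg}{\mathrm{alg}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
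\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCor}[BigThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Hyp}[BigThm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\begin{document}

\title{Intersections on Shimura surfaces and first order deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard proved that, on a quaternionic Shimura surface, the arithmetic intersection of a Shimura curve with a cycle of complex multiplication points is a sum of degrees of the arithmetic zero cycles of Kudla-Rapoport-Yang. We give a short proof. One lemma of Grothendieck-Messing theory handles all finite places, including $2$ and the primes of bad reduction. No $p$-adic uniformization, explicit equations for special cycles, or displays are needed. We also correct a point in the formulation of the theorem, which arises because the integral model is not regular.
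\end{abstract}

\maketitle

\section{Introduction}

Fix a maximal order $\co_{B_0}$ in a rational quaternion algebra $B_0$ which is indefinite and not split. Abelian surfaces with an action of $\co_{B_0}$ are classified by an arithmetic surface $\cM_0$, the integral model of a Shimura curve. To a half-integral symmetric $2\times 2$ matrix $T$ and a positive definite real matrix $\mathbf v$, Kudla-Rapoport-Yang \cite{KRY} attach an arithmetic zero cycle $\widehat{\cZ}(T,\mathbf v)$ on $\cM_0$. They show that
$$
\widehat\phi_2=\sum_T \widehat{\deg}\ \widehat{\cZ}(T,\mathbf v)\cdot q^T
$$
is a nonholomorphic Siegel modular form of weight $3/2$, where $\mathbf v$ is the imaginary part of the variable.

Let $F\subset\R$ be a real quadratic field with nontrivial automorphism $\sigma$. Fix a $\Z$-basis $\{\varpi_1,\varpi_2\}$ of $\co_F$, and put $\co_B=\co_{B_0}\otimes\co_F$. The following hypothesis, always in force, makes $\co_B$ a maximal order.

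\begin{Hyp}\label{Hyp}
The primes dividing $\disc(B_0)$ are split in $F$.
\end{Hyp}

Suitably polarized abelian fourfolds with an action of $\co_B$ are classified by an arithmetic threefold $\cM$, and $A_0\mapsto A_0\otimes\co_F$ defines a morphism $i:\cM_0\to\cM$. For totally positive $\alpha\in\co_F$ and $v=(v_1,v_2)\in F\otimes\R$, Howard \cite{H09} constructs a codimension two arithmetic cycle class $\widehat{\cY}(\alpha,v)$ from the fourfolds with complex multiplication by $\co_F[\sqrt{-\alpha}]$. Set
$$
P=\begin{pmatrix}\varpi_1&\varpi_1^\sigma\\ \varpi_2&\varpi_2^\sigma\end{pmatrix},
\qquad
\mathbf v=P\begin{pmatrix}v_1&\\&v_2\end{pmatrix}{}^tP,
$$
and
$$
\Sigma(\alpha)=\left\{\begin{pmatrix}a&b/2\\ b/2&c\end{pmatrix}\ \Big|\ a,b,c\in\Z,\ \ a\varpi_1^2+b\varpi_1\varpi_2+c\varpi_2^2=\alpha\right\}.
$$
Our purpose is to give a short proof of the main result of \cite{H09}, which computes the arithmetic degree of this class along $\cM_0$.

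\begin{BigThm}[Howard]\label{Main}
If $F(\sqrt{-\alpha})/\Q$ is not biquadratic, then
$$
\widehat{\deg}_{\cM_0}\widehat{\cY}(\alpha,v)=\sum_{T\in\Sigma(\alpha)}\widehat{\deg}\ \widehat{\cZ}(T,\mathbf v).
$$
\end{BigThm}

\begin{BigCor}\label{Cor}
For such $\alpha$, the left hand side is the $\alpha^{\mathrm{th}}$ Fourier coefficient of the Hilbert modular form $\widehat\phi_2(P\,\mathrm{diag}(z_1,z_2)\,{}^tP)$, where $v_k=\mathrm{Im}(z_k)$.
\end{BigCor}

One point in the formulation needs care. In \cite{H09} the stack $\cM$ is taken to be regular. In fact it has finitely many ordinary double points above the primes dividing $\disc(B_0)$, and $\cM_0$ passes through some of them, so the pullback of Chow groups is not available there. Howard's class, however, comes from a perfect complex, and the number evaluated in \cite[\S 4.3]{H09} is the Euler characteristic of the restriction of that complex to $\cM_0$. We keep this complex and this number. To make the left hand side a true Gillet-Soul\'e degree, we form the class on a small resolution $\widetilde{\cM}\to\cM$ to which $i$ lifts; see Remark \ref{Rem:compare}. No hypothesis is added.

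As in \cite{H09}, the two sides are compared place by place. Each of the three kinds of comparison becomes shorter.
\begin{enumerate}
\item At primes of bad reduction, Howard uniformizes the surface and its cycles. He then uses the explicit equations and the intersection theorem of Kudla-Rapoport \cite{KR}, with their separate extensions to $p=2$, and counts double cosets. We show directly that the locus where a special endomorphism deforms is, up to finitely many points, a divisor whose normal bundle does not depend on the endomorphism. A computation of two Tor sheaves then matches Howard's class with the \emph{definition} of $\widehat{\cZ}(T,\mathbf v)$.
\item At primes of good reduction, Howard bounds the dimension of the cycle by studying the nonordinary locus, and finds two local equations using Serre-Tate coordinates and displays. Here the bound follows from the irreducibility of the special fiber, and the two equations from the same lemma that is used in (a).
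\item At the archimedean place, a cutoff function and Green's formula replace a limit of regularized currents.
\end{enumerate}

The closest antecedent of our method is Howard's later work \cite{H19} on unitary Rapoport-Zink spaces, where linear invariance of intersections is deduced from the obstruction class on a first order neighborhood. That argument concerns Cartier divisors, whereas the cycles in (a) have embedded points. The additional idea here is to lift the crystalline realization of the endomorphism, compatibly with the quaternionic action, before forming the obstruction. On the Drinfeld half plane, linear invariance was first proved in \cite[\S 5]{KR} for odd $p$, using equations of Genestier. He-Zhu \cite{HZ} prove a version on a blow-up, also for odd $p$, after deriving explicit equations from Grothendieck-Messing theory; they also note that a product of two Drinfeld half planes is not regular. Pullback formulas for derived special cycles, without Green currents, appear in \cite{HM,Ma}. For biquadratic extensions see \cite{H11}.

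We take the definitions from \cite{H09}, and reprove the few observations that we borrow from it. From \cite{KRY} we need only the definition of the right hand side and the description of its support.

\subsection{Notation}

We fix $\alpha$ and $v$ as in Theorem \ref{Main}. A prime is \emph{bad} if it divides $\disc(B_0)$, and \emph{good} otherwise. We write $W=W(\F_p^\alg)$. Completed local rings are taken at $\F_p^\alg$-points, after base change to $W$. For a coherent sheaf on a projective $\Z/p^n\Z$-scheme, $\chi$ is the alternating sum of the $\Z_p$-lengths of its cohomology groups. It extends additively to Grothendieck groups, and to bounded complexes whose homology sheaves are of this kind.

\section{Arithmetic degrees}\label{S:degree}

We recall the definition of the arithmetic degree along $\cM_0$ in the case we need. Let $\widetilde{\cM}$ be a regular Deligne-Mumford stack of dimension three, proper and flat over $\Z$. Assume that, locally on $\mathrm{Spec}(\Z)$, it has a finite \'etale Galois cover by a projective scheme. Let $i:\cM_0\to\widetilde{\cM}$ and $\widetilde{\cY}\to\widetilde{\cM}$ be finite morphisms with disjoint images in the generic fiber, and suppose $\dim\widetilde{\cY}_{/\Q}=0$. For each $p$ choose such a cover $\widetilde M$ over $\Z_p$, with group $H$, and let $\widetilde Y$ be the pullback of $\widetilde{\cY}$.

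Suppose we are given a Green current $\Xi$ for $\widetilde{\cY}_{/\Q}$ and, for each $p$, an $H$-invariant class $\kappa_p$ in the Grothendieck group of coherent sheaves on $\widetilde Y$ such that
\begin{equation}\label{conditions}
\kappa_p\text{ is supported in dimension}\le 1,\qquad
\kappa_{p/\Q_p}=[\co_{\widetilde Y_{/\Q_p}}].
\end{equation}
Assume $\kappa_p=[\co_{\widetilde Y}]$ for almost all $p$. By \cite[Theorem 8.2]{GS87}, rational Chow groups with support are the graded pieces of rational $K$-theory with support. Thus the pushforward of $\kappa_p$ to $\widetilde M$, again written $\kappa_p$, defines a codimension two cycle class, and this descends to $\widetilde{\cM}_{/\Z_p}$. The vertical parts of these classes, the closure of $\widetilde{\cY}_{/\Q}$, and $\Xi$ define a class $\widehat{\cY}\in\widehat{\mathrm{CH}}{}^2(\widetilde{\cM})_\Q$.

Its degree along $\cM_0$ is the degree of its pullback, computed on the covers and divided by $|H|$. The pullback \cite[\S 4.4]{GS90} is the derived pullback on $K$-theory together with the restriction of Green forms, so
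\begin{equation}\label{degree}
\widehat{\deg}_{\cM_0}\widehat{\cY}
=\frac12\int_{\cM_0(\C)}i^*\Xi+\sum_p\frac{\log p}{|H|}\,\chi(Li^*\kappa_p).
\end{equation}
The integral is an orbifold integral. It is computed after changing $\Xi$, by a current $\partial u+\overline\partial u'$, into a Green form of logarithmic type, which is smooth away from the cycle.

\section{The Shimura surface and its cycles}

\subsection{Moduli spaces}\label{SS:moduli}

Fix a positive involution $*$ of $\co_{B_0}$ as in \cite[Ch.~III]{BC}, and extend it $\co_F$-linearly to $\co_B$. The stack $\cM_0$ classifies principally polarized abelian surfaces $A_0$ with an action of $\co_{B_0}$. The stack $\cM$ classifies abelian fourfolds $A$ with an action of $\co_B$ and a polarization with kernel $A[\mathfrak D]$, where $\mathfrak D$ is the different of $F$. In both cases the Rosati involution $\dagger$ must induce $*$, and the Lie algebra must satisfy the Kottwitz condition. We use the following standard facts.
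\begin{enumerate}
\item Both stacks are proper and flat over $\Z$, and become projective schemes over $\Z[1/N]$ when a full level $N\ge3$ structure is added. The stack $\cM_0$ is regular. See \cite{BC,DP,Ko,RZ}.
\item Let $X_0=\C\smallsetminus\R$, and let $X\subset X_0\times X_0$ consist of the pairs lying in the same half plane. Then $\cM_0(\C)=[\Gamma_0\backslash X_0]$ and $\cM(\C)=[\Gamma\backslash X]$, where $\Gamma_0=\co_{B_0}^\times$ and $\Gamma\subset\co_B^\times$ is the group of units of norm $\pm1$. Both are connected, and $i$ is induced by the diagonal.
\item If $p$ is good then $\cM_{/\Z_p}$ has the same completed local rings as a Hilbert-Blumenthal surface. It is regular with normal special fiber \cite{DP,Vo}. By Zariski's connectedness theorem, $\cM_{/\F_p}$ is therefore irreducible.
\end{enumerate}
The local rings at bad primes are recalled in \S\ref{SS:model}.

An endomorphism $x$ of $A_0$ or $A$, or of a polarized $p$-divisible group with quaternionic action, is \emph{special} if it commutes with the action and $x^\dagger=-x$. Put $Q(x)=-x^2$. For $A_0$ over a connected base, $Q$ is a positive definite $\Z$-valued quadratic form. Let $\cY\to\cM$ classify special endomorphisms $t$ with $Q(t)=\alpha$. Let $\cZ(m)\to\cM_0$ classify special endomorphisms $s$ with $Q(s)=m$, and let $\cZ(T)\to\cM_0$ classify pairs $(s_1,s_2)$ on which $Q$ has matrix $T$. All three morphisms are finite and unramified.

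If $\det T\neq0$ then $\cZ(T)$ lies over the supersingular points in positive characteristic. It thus has empty generic fiber, and has dimension at most zero at good primes \cite[Theorem 3.6.1]{KRY}. The next observation is from \cite[\S 3.1]{H09}.

\begin{Lem}\label{Lem:decomp}
Every $T\in\Sigma(\alpha)$ is nonsingular, and
$$
\cY_0:=\cY\times_\cM\cM_0=\bigsqcup_{T\in\Sigma(\alpha)}\cZ(T).
$$
In particular $\cY_0$ has empty generic fiber, and has dimension at most zero at good primes.
\end{Lem}

\begin{proof}
We have $\End_{\co_B}(A_0\otimes\co_F)=\End_{\co_{B_0}}(A_0)\otimes\co_F$, compatibly with $\dagger$. A special endomorphism of $A_0\otimes\co_F$ is thus uniquely $t=s_1\varpi_1+s_2\varpi_2$ with $s_1,s_2$ special, and $Q(t)=\alpha$ says that the matrix of $(s_1,s_2)$ lies in $\Sigma(\alpha)$. A singular binary form is a rational multiple of the square of a rational linear form. So a singular $T\in\Sigma(\alpha)$ would give $\alpha\in\Q^\times(F^\times)^2$, and $F(\sqrt{-\alpha})$ would be biquadratic.
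\end{proof}

When working at a prime $p$, we let $M\to\cM_{/\Z_p}$ be the cover of full level $N$ prime to $p$, with group $H$. We write $M_0$, $Y$, $Y_0$, $Z(m)$, $Z(T)$ for the pullbacks of our stacks. The following familiar device lets us treat the cycles as subschemes.

\begin{Lem}\label{Lem:embed}
For $N$ large, each connected component of $Y$ is a closed subscheme of $M$. The same holds for $Z(m)\to M_0$, for any fixed $m$.
\end{Lem}

\begin{proof}
The maps are finite and unramified, so it suffices to prove injectivity on geometric points. The action of $t$ on the trivialized group $A[N]$ is constant on a component. Two points of a component with the same image therefore give $t,t'\in\End(A)$ with $t-t'\in N\,\End(A)$. The Rosati form is integral and positive definite, and its value on $t$ and $t'$ depends only on $\alpha$. Hence $t=t'$ if $N$ is large. The proof for $Z(m)$ is identical.
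\end{proof}

We take $N$ so large that the lemma applies to $Y$, and to $Z(m)$ for every diagonal entry $m$ of the finitely many $T\in\Sigma(\alpha)$ with $\cZ(T)\neq\emptyset$.

\subsection{The Green current}

Let $L(\alpha)$ be the set of trace zero $\tau\in\co_B$ with $-\tau^2=\alpha$. Write $\tau_1,\tau_2\in B_0\otimes\R$ for the images of $\tau$ under the two real embeddings of $F$. The universal abelian variety over $X$ has homology $\co_B$, and right multiplication by $\tau$ is holomorphic exactly on the fixed locus of $\tau$. So $\cY(\C)$ is the quotient by $\Gamma$ of the disjoint union of these fixed loci. Each $\tau$ acts as an involution with one fixed point on each component of $X$. Hence $\cY_{/\Q}$ is reduced of dimension zero.

Kudla \cite[\S 11]{Ku} attaches to every nonzero trace zero $x\in B_0\otimes\R$, equivariantly, a Green function $\xi_0(x)$ on $X_0$ for the fixed points of $x$. When $Q(x)>0$, this function and its derivatives decay faster than any exponential in the distance from those points. For $\tau\in L(\alpha)$ write
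$$
g_k=\xi_0(v_k^{1/2}\tau_k),\qquad dd^cg_k+\delta_k=\varphi_k .
$$
Here $\delta_k$ is the current of the fixed points of $\tau_k$, and $\varphi_k$ is smooth. Howard's Green current for $\cY_{/\Q}$ is the sum of star products
$$
\Xi_v=\sum_{\tau\in L(\alpha)}\xi(\tau),\qquad
\xi(\tau)=g_1\boxtimes\delta_2+\varphi_1\boxtimes g_2,
$$
where $\boxtimes$ denotes the external product of currents, restricted to $X$.

\begin{Prop}\label{Prop:arch}
With stabilizers taken in $\Gamma_0$,
$$
\int_{\cM_0(\C)}i^*\Xi_v=\sum_{\tau\in\Gamma_0\backslash L(\alpha)}\frac1{|\mathrm{stab}(\tau)|}\int_{X_0}\xi_0(v_1^{1/2}\tau_1)*\xi_0(v_2^{1/2}\tau_2).
$$
\end{Prop}

\begin{proof}
The left hand side may be computed from any current equivalent to $\Xi_v$ which is smooth near the curve. To see this, work on a finite cover, and suppose $E=\partial u+\overline\partial u'$ is smooth on a neighborhood $U$ of the curve. Cutting off a Green function, write the current of the curve as $\Omega-dd^ch$, with $h$ compactly supported in $U$ and $\Omega$ a smooth closed $(1,1)$-form. The integral of $E$ over the curve is then $\int E\wedge\Omega-\int h\,dd^cE$, and both terms vanish.

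The images of the finite set $\cY(\C)$ and the compact curve $\cM_0(\C)$ are disjoint. So there is an $\epsilon>0$ such that, for every $\tau$, the fixed points of $\tau_1$ and $\tau_2$ in either half plane are more than $2\epsilon$ apart. Let $b=\rho g_2$, where $\rho$ is a fixed smooth function of the distance to the fixed points of $\tau_2$, equal to $1$ near zero and to $0$ beyond $\epsilon$. Then $\eta=dd^cb+\delta_2$ is smooth. Put
$$
\xi'(\tau)=g_1\boxtimes\eta+\varphi_1\boxtimes(g_2-b)+\delta_1\boxtimes b .
$$
This current is smooth outside the discs $\mathrm{supp}(\delta_1)\times\mathrm{supp}(b)$, which miss the diagonal. Moreover
$$
\xi'(\tau)-\xi(\tau)=g_1\boxtimes dd^cb-dd^cg_1\boxtimes b
=\frac{\sqrt{-1}}{2\pi}\Big(\partial(g_1\boxtimes\overline\partial b)+\overline\partial(\partial g_1\boxtimes b)\Big).
$$

These currents may be summed over $\tau$. Indeed, the terms for different $\tau$ are translates of one another by isometries, and each factor has compact support or superexponential decay. As $L(\alpha)$ is a finite union of $\Gamma$-orbits, the number of $\tau$ with a fixed point in a ball grows at most exponentially with the radius. Hence $\sum\xi'(\tau)$ is equivalent to $\Xi_v$, and it converges with all derivatives outside the locally finite union of the discs.

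Restrict this sum to the diagonal and unfold the integral. Since $g_1$ is smooth near the support of $b$, Green's formula gives $\int g_1\eta=\int g_1\delta_2+\int\varphi_1b$. The contribution of $\tau$ is therefore
$$
\int_{X_0}\big(g_1\eta+\varphi_1(g_2-b)\big)=\int_{X_0}(g_1\delta_2+\varphi_1g_2)=\int_{X_0}g_1*g_2 ,
$$
as claimed.
\end{proof}

\subsection{Deforming an endomorphism}\label{SS:deform}

Let $R$ be a Noetherian ring, complete with respect to an ideal containing $p$, whose maximal ideals have perfect residue fields. Let $\fG$ be a $p$-divisible group over $\Spf(R)$ with an action of $\co=\co_{B_0}$ or $\co_B$. Its covariant crystal gives an exact sequence
$$
0\to\Fil\to\D\to\Lie\to0
$$
of $\co\otimes R$-modules, all projective over $R$. Put
$$
\cL=\Hom_{\co\otimes R}(\Fil,\Lie).
$$
Let $x$ be an $\co$-linear self-isogeny of $\fG$ over the reduced subscheme of $\Spf(R)$. Lifts of $x$ are unique, and the locus to which $x$ lifts is closed \cite[Proposition 2.9]{RZ}. Its ideal $I(x)$ lies in the Jacobson radical of $R$.

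We use the Grothendieck-Messing theorem \cite[V.1.6]{Me} only for square zero thickenings. Across such a thickening, deformations of a $p$-divisible group correspond to lifts of $\Fil$. Endomorphisms act functorially on the value of the crystal, and an endomorphism lifts if and only if it preserves the lifted filtration.

\begin{Lem}\label{Lem:key}
There is an element $o(x)\in\cL$, canonical modulo $I(x)^2\cL$, with the following properties.
\begin{enumerate}
\item The matrix entries of $o(x)$ generate $I(x)$.
\item If $x=c_1x_1+c_2x_2$ with $c_k\in\Z_p$ and $x_k$ as above, then
$$
o(x)\equiv c_1o(x_1)+c_2o(x_2)\pmod{(I(x_1)+I(x_2))^2\cL}.
$$
\end{enumerate}
\end{Lem}

\begin{proof}
First, $\D$ is projective over $\co\otimes R$. As it is projective over $R$, this can be checked over the residue field $\F$ of each maximal ideal. There it is the reduction of the Dieudonn\'e module, a lattice over $\co\otimes W(\F)$. This order is an unramified base change of a maximal order, so it is hereditary and its lattices are projective.

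It follows that $E=\End_{\co\otimes R}(\D)$ satisfies $E/JE=\End_{\co\otimes R}(\D/J\D)$ for every ideal $J\subset R$. Put $I=I(x)$. The action of $x$ on $\D/I^2\D$ therefore lifts to some $\tilde x\in E$, unique modulo $I^2E$. Let $o(x)$ be the composition
$$
\Fil\to\D\xrightarrow{\tilde x}\D\to\Lie,
$$
and let $I'$ be the ideal of its entries. As $x$ is defined over $R/I$ we have $I'\subset I$. By the Grothendieck-Messing theorem $x$ lifts to $R/(I'+I^2)$, so $I=I'+I^2$. Nakayama's lemma gives (a).

For (b), let $J=I(x_1)+I(x_2)$, which contains $I(x)$. Both $\tilde x$ and $c_1\tilde x_1+c_2\tilde x_2$ induce the action of $x$ on $\D/J^2\D$, so they agree modulo $J^2E$.
\end{proof}

\subsection{Primes of good reduction}

At a good prime $p$, Howard's class is $\kappa_p=[\co_Y]$.

\begin{Prop}\label{Prop:good}
We have $\dim Y\le1$, so that $\kappa_p$ satisfies \eqref{conditions}, and
$$
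\chi(Li^*\kappa_p)=\sum_{T\in\Sigma(\alpha)}\chi(\co_{Z(T)}).
$$
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:decomp}, the finite map $\cY_{/\F_p}\to\cM_{/\F_p}$ is not surjective after base change to $\cM_0$. Its image is thus a proper closed subset of an irreducible surface. As $\cY_{/\Q}$ has dimension zero, $\dim Y\le1$.

Take a point of $Y_0$. Let $(R,\mathfrak m)$ and $R_0$ be the completed local rings of $M$ and $M_0$ at its images. By the Serre-Tate theorem, that of $Y$ is $R/I$ with $I=I(t)$. The map $o(t):\Fil\to I\cdot\Lie$ reduces to an element of
$$
\Hom_{\co_B\otimes\F_p^\alg}(\Fil/\mathfrak m\Fil,\Lie/\mathfrak m\Lie)\otimes_{\F_p^\alg} I/\mathfrak mI
$$
whose entries span $I/\mathfrak mI$. At our point $A=A_0\otimes\co_F$, so both modules inside the $\Hom$ are the tensor product of $\co_F$ with the simple module of $\co_{B_0}\otimes\F_p^\alg\iso M_2(\F_p^\alg)$. The $\Hom$ therefore has dimension two, and $I=(f_1,f_2)$ for some $f_1,f_2$.

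The rings $R$ and $R_0$ are regular of dimensions three and two. Their quotients by $(f_1,f_2)$ have dimensions at most one and zero. So $f_1,f_2$ is a regular sequence in both, and its Koszul complex is a resolution of $R/I$ which remains a resolution over $R_0$. Hence $Li^*\co_Y=\co_{Y_0}$, and Lemma \ref{Lem:decomp} completes the proof.
\end{proof}

\section{Cycles at primes of bad reduction}

In this section $p$ is bad; we allow $p=2$. By Hypothesis \ref{Hyp}, $\co_F\otimes\Z_p=\Z_p\times\Z_p$. Accordingly $A[p^\infty]=\fG_1\times\fG_2$, where each $\fG_k$ is a principally polarized special formal $\co_{B_0}\otimes\Z_p$-module. Over $\cM_0$ both factors are $A_0[p^\infty]$.

\subsection{A regular model}\label{SS:model}

We recall Drinfeld's description of the deformations of $\fG_k$ \cite{BC}. Write $\co_{B_0}\otimes\Z_p=\Z_{p^2}[\Pi]$ with $\Pi^2=p$. Over $\Z_{p^2}$ the Lie algebra of $\fG_k$ is a sum of two eigenlines. The element $\Pi$ maps each to the other, locally by scalars $u_k,w_k$ with $u_kw_k=p$. Let $R_k$ be the deformation ring of $\fG_k$ at a closed point. If $u_k$ or $w_k$ is a unit then $R_k$ is a power series ring in one variable over $W$. Otherwise
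$$
R_k=W[[u_k,w_k]]/(u_kw_k-p).
$$
In both cases $R_k$ is regular, and the polarization deforms uniquely. By the Serre-Tate theorem the completed local ring of $M$ is
\begin{equation}\label{product}
R=R_1\widehat\otimes_WR_2 .
\end{equation}
At a point of $M_0$, with completed local ring $R_0$, each composition $R_k\to R\to R_0$ is an isomorphism.

The ring $R$ is a complete intersection. It fails to be regular exactly at the finitely many points where $u_1,w_1,u_2,w_2$ all vanish. We resolve these as Gross-Schoen \cite{GrS} do for products of semistable curves. The ideal $(u_1,u_2)(w_1,w_2)$ contains $p$, is independent of trivializations, and is Galois invariant, so it defines an ideal sheaf on $\cM$. Let $\pi:\widetilde{\cM}\to\cM$ be the blow-up of these ideals for all bad $p$.

\begin{Lem}
The stack $\widetilde{\cM}$ is regular. The map $\pi$ is an isomorphism away from the singular points of $\cM$, and its fibers over them are curves. The morphism $i$ lifts uniquely to $\widetilde{\cM}$.
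\end{Lem}

\begin{proof}
If one of the four scalars, say $u_1$, is a unit, then the ideal is $(p,w_2)=(w_2)$ and is invertible. At a singular point, blow up $(u_1,u_2)$. On the chart $u_2=zu_1$ we have $w_1=zw_2$, and the only remaining equation is $zu_1w_2=p$. This chart is regular, and $(w_1,w_2)$ is already invertible on it. The other chart is symmetric, and the exceptional fiber is $\mathbb P^1$. On $\cM_0$ the ideal becomes $(p)$, which is invertible, so $i$ lifts.
\end{proof}

We denote the lift again by $i$, and put $\widetilde{\cY}=\cY\times_\cM\widetilde{\cM}$.

\subsection{The divisor of a special endomorphism}

Let $(\fS,\fG)$ be either $(\Spf(R_k),\fG_k)$, or the completion of $M_0$ along a closed subset of its special fiber together with $A_0[p^\infty]$. We apply \S\ref{SS:deform} to the affine open subsets of $\fS$. Their rings are regular of dimension two and flat over $\Z_p$.

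The sheaf $\cL$ is a line bundle. Indeed, it is cut out of $\Hom_{\co_\fS}(\Fil,\Lie)$ by the conditions of commuting with $\co_{B_0}$. It is thus the kernel of a map of vector bundles, and so is locally free on a regular surface. It has rank one because, at a geometric point of characteristic zero, $\Fil$ and $\Lie$ are both the simple $B_0$-module.

Let $\cJ\subset\co_\fS$ be the ideal generated by the matrix entries of a local generator $e$ of $\cL$. These entries have no common factor, for dividing $e$ by one would give another section of $\cL$. Hence $\co_\fS/\cJ$ has finite length.

\begin{Prop}\label{Prop:divisor}
Let $x$ be a special endomorphism of $\fG$ over the reduced subscheme of $\fS$, with $Q(x)\in\Z_p\smallsetminus\{0\}$. Write $o(x)=f_xe$ locally. The $f_x$ are local equations of an effective Cartier divisor $D(x)$, and
$$
I(x)=\cJ\cdot\co_\fS(-D(x)),\qquad \co_\fS(D(x))|_{D(x)}\iso\cL|_{D(x)} .
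$$
\end{Prop}

\begin{proof}
Lemma \ref{Lem:key} gives $I(x)=\cJ f_x$. Two choices of $f_x$ differ by an element of $I(x)^2\subset f_xI(x)$, and so by a unit factor congruent to $1$ modulo $f_x$. If $f_x$ is not a zero divisor, it follows that the $f_x$ define a divisor $D(x)$, and that the sections $o(x)$ glue to a trivialization of $\cL(-D(x))|_{D(x)}$.

It remains to show that $I(x)$ is nonzero in each completed local ring $R'$ of $\fS$. Suppose not, so that $x$ lifts to the universal deformation. Choose a local $W$-algebra map $R'\to O$ to the integers of a finite extension of $W[1/p]$. Over $O[1/p]$ the modules $\Fil$ and $\Lie$ are absolutely simple and isomorphic, so $x$ acts on each by a scalar. The polarization makes them dual, and $x^\dagger=-x$. The scalars are therefore $c$ and $-c$, with $c^2=-Q(x)\neq0$.

Take a nonzero $\co_{B_0}$-linear map $h:\Fil\to\Lie$ over $O$. The graph of $\varepsilon h$ is a lift of $\Fil$ to $O[\varepsilon]/(\varepsilon^2)$, and so defines a deformation of $\fG$ with its action. Since $hx-xh=2ch\neq0$, the endomorphism $x$ does not lift to it. But this deformation is pulled back from $R'$, a contradiction.
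\end{proof}

\subsection{The class $\kappa_p$}

Using Lemma \ref{Lem:embed}, complete $M$ along the special fiber of each connected component of $Y$. Let $\fM$ be the disjoint union of these completions. Over its reduced subscheme, $t$ induces special endomorphisms $\tau_k$ of $\fG_k$, and the $Q(\tau_k)$ are the two images of $\alpha$ in $\Z_p$. By the Serre-Tate theorem, $I(\tau_1)+I(\tau_2)$ cuts out the $p$-adic completion of $Y$. Howard's complex is
$$
\mathcal K_p=\co_\fM/I(\tau_1)\otimes^L_{\co_\fM}\co_\fM/I(\tau_2).
$$

In the ring \eqref{product} we have $I(\tau_k)=I_kR$, where $I_k\subset R_k$ is the nonzero ideal described by Proposition \ref{Prop:divisor}. The ring $R_k$ is regular and $R$ is flat over it. Hence $\mathcal K_p$ is a perfect complex, and each $I(\tau_k)$ locally contains a nonzerodivisor. The homology sheaves of $L\pi^*\mathcal K_p$ are killed by both $I(\tau_k)$. By formal GAGA they are coherent sheaves on $\widetilde Y$, and we let $\kappa_p$ be their alternating sum. The construction is $H$-equivariant.

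\begin{Lem}\label{Lem:class}
The class $\kappa_p$ satisfies \eqref{conditions}.
\end{Lem}

\begin{proof}
A component of $\widetilde Y$ of dimension greater than one is a component of the special fiber of $\widetilde M$. At its generic point $\pi$ is an isomorphism, and the local ring of $\fM$ is a discrete valuation ring. For two cyclic torsion modules over such a ring, $\Tor_0$ and $\Tor_1$ have the same length. So $\kappa_p$ has multiplicity zero along the component. By d\'evissage it is supported in dimension at most one.

A point of $Y_{/\Q_p}$ lies under a height two prime, not containing $p$, of one of the Cohen-Macaulay rings \eqref{product}. There both $I(\tau_k)$ are principal, by Proposition \ref{Prop:divisor}. Their generators form a system of parameters, since $\dim Y_{/\Q_p}=0$, and hence a regular sequence. So the higher Tor sheaves vanish on the generic fiber.
\end{proof}

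\begin{Rem}\label{Rem:compare}
In \cite[\S 4.2]{H09} the tensor product is formed on the formal scheme classifying $A$ together with $t\in\End(A)[1/p]$. By rigidity of quasi-isogenies, our $\fM$ is its completion along $Y$, so the Tor sheaves are the same. Deleting finitely many closed points of a threefold affects neither codimension two cycles nor their rational equivalences. Therefore $\pi$ pushes the cycle class of $\kappa_p$ forward to the class defined in \cite{H09}. Finally, derived pullback commutes with completion and is additive in the homology sheaves, so
\begin{equation}\label{same}
\chi(Li^*\kappa_p)=\chi(\mathcal K_p\otimes^L_{\co_M}\co_{M_0}).
\end{equation}
The right hand side does not involve the resolution. It is the number evaluated in \cite[\S 4.3]{H09}.
\end{Rem}

\subsection{Restriction to the curve}

If $T$ has diagonal entries $m_1,m_2$, then $Z(T)$ is open and closed in $Z(m_1)\times_{M_0}Z(m_2)$. We may therefore define
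$$
\chi_T=\chi\big(Z(T),\ \co_{Z(m_1)}\otimes^L_{\co_{M_0}}\co_{Z(m_2)}\big).
$$

\begin{Prop}\label{Prop:bad}
We have $\chi(Li^*\kappa_p)=\sum_{T\in\Sigma(\alpha)}\chi_T$.
\end{Prop}

\begin{proof}
The formal scheme $\fM\times_MM_0$ is the disjoint union of the completions $\fS$ of $M_0$ along the connected components $Z$ of $Y_0$. Fix one, with $Z\subset Z(T)$. It is a projective scheme on which $p$ is nilpotent. Over $Z$ we have $t=s_1\varpi_1+s_2\varpi_2$, and so
$$
(\tau_1,\tau_2)=(s_1,s_2)P
$$
as endomorphisms of $A_0[p^\infty]$, where $\co_F$ is embedded in $\Z_p$ by the first projection. Since $\co_F\otimes\Z_p=\Z_p\times\Z_p$, we have $P\in\GL_2(\Z_p)$. As $T$ is positive definite, Proposition \ref{Prop:divisor} applies to the $s_k$ as well as to the $\tau_k$. If $(x_1,x_2)$ is either pair, then $I(x_1)+I(x_2)$ is the ideal of $Z$, and we set
$$
\langle x_1,x_2\rangle=\chi\big(\co_\fS/I(x_1)\otimes^L\co_\fS/I(x_2)\big).
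$$

By the Serre-Tate theorem, $Z$ contributes $\langle s_1,s_2\rangle$ to $\chi_T$. It contributes $\langle\tau_1,\tau_2\rangle$ to \eqref{same}. Indeed, as observed in \cite[\S 4.3]{H09}, the flatness of $R_k\to R$ and the isomorphism $R_k\iso R_0$ show that
$$
(R/I_kR)\otimes^L_RR_0=(R_k/I_k)\otimes^L_{R_k}R_0
$$
has no higher homology. We must therefore prove $\langle\tau_1,\tau_2\rangle=\langle s_1,s_2\rangle$.

Let $(x_1,x_2)$ be either pair, and write $D_k=D(x_k)$ and $f_k=f_{x_k}$. The kernel of $\co_\fS/I(x_k)\to\co_{D_k}$ has finite length. The derived tensor product of a finite length module with a torsion module has Euler characteristic zero, because the ranks in a local free resolution of the latter have alternating sum zero (compare \cite[Lemma 4.1]{KR}). Hence
$$
\langle x_1,x_2\rangle=\chi(\co_{D_1}\otimes^L\co_{D_2}).
$$

The ideal $\mathfrak a=(f_1,f_2)$ is the same for both pairs. Indeed, it contains $I(x_1)+I(x_2)$. So if $x=c_1x_1+c_2x_2$ belongs to the other pair, Lemma \ref{Lem:key}(b) gives $f_x\in c_1f_1+c_2f_2+\mathfrak a^2\subset\mathfrak a$. The reverse inclusion follows by symmetry.

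Let $D$ be the largest effective divisor contained in the subscheme defined by $\mathfrak a$. Its local equation is $\gcd(f_1,f_2)$. The only Tor sheaves of $\co_{D_1}$ and $\co_{D_2}$ are $\Tor_0=\co_\fS/\mathfrak a$ and
$$
\Tor_1=\frac{(f_1)\cap(f_2)}{(f_1f_2)}=\co_\fS(D-D_1-D_2)|_D .
$$
Since $D\subset D_k$, Proposition \ref{Prop:divisor} gives $\co_\fS(D_k)|_D\iso\cL|_D$. Thus
$$
\langle x_1,x_2\rangle=\chi(\co_\fS/\mathfrak a)-\chi\big(\cL^{-2}(D)|_D\big),
$$
and the right hand side is the same for both pairs.
\end{proof}

\section{The pullback formula}

The Green current $\Xi_v$ and the classes $\kappa_p$ meet the requirements of \S\ref{S:degree}, by Lemma \ref{Lem:decomp}, Proposition \ref{Prop:good} and Lemma \ref{Lem:class}. The resulting class is $\widehat{\cY}(\alpha,v)$, and its degree along $\cM_0$ is given by \eqref{degree}.

We recall the other side of the formula. For nonsingular $T$, the definitions of \cite[\S 3.6 and \S\S 6.1--6.3]{KRY} read
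$$
\widehat{\deg}\ \widehat{\cZ}(T,\mathbf v)=z_\infty(T,\mathbf v)
+\sum_{p\text{ good}}\frac{\log p}{|H|}\,\chi(\co_{Z(T)})
+\sum_{p\text{ bad}}\frac{\log p}{|H|}\,\chi_T ,
$$
where at most one place contributes. The archimedean term is
$$
z_\infty(T,\mathbf v)=\frac12\sum_{(s_1,s_2)}\frac1{|\mathrm{stab}(s_1,s_2)|}\int_{X_0}\xi_0(x_1)*\xi_0(x_2).
$$
The sum is over the $\Gamma_0$-orbits of pairs of trace zero elements of $\co_{B_0}$ on which $Q$ has matrix $T$. We have written $(x_1,x_2)=(s_1,s_2)\mathbf a$, for any real matrix $\mathbf a$ with $\mathbf a\,{}^t\mathbf a=\mathbf v$. The definition is independent of $\mathbf a$ by \cite[Theorem 11.6]{Ku}.

\begin{proof}[Proof of Theorem \ref{Main}]
Every $T\in\Sigma(\alpha)$ is nonsingular by Lemma \ref{Lem:decomp}. Propositions \ref{Prop:good} and \ref{Prop:bad} match the contributions of the finite places to the two sides.

At the archimedean place take $\mathbf a=P\,\mathrm{diag}(v_1^{1/2},v_2^{1/2})$. The rule $\tau=s_1\varpi_1+s_2\varpi_2$ is a $\Gamma_0$-equivariant bijection from the pairs with matrix in $\Sigma(\alpha)$ to $L(\alpha)$, and
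$$
(s_1,s_2)\mathbf a=(v_1^{1/2}\tau_1,v_2^{1/2}\tau_2).
$$
Proposition \ref{Prop:arch} therefore says that the first term of \eqref{degree} is $\sum_{T\in\Sigma(\alpha)}z_\infty(T,\mathbf v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Each half-integral $T$ lies in $\Sigma(\beta)$ for exactly one $\beta\in\co_F$. The diagonal entries of ${}^tPTP$ are then $\beta$ and $\beta^\sigma$, so $q^T$ restricts to $e^{2\pi\sqrt{-1}(\beta z_1+\beta^\sigma z_2)}$. The $\alpha^{\mathrm{th}}$ coefficient is thus the right hand side of Theorem \ref{Main}.
\end{proof}

\end{document}
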